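\documentclass{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\title{Split coordinates, long codes, and permutation codes of large distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\FF{\mathbb{F}}

\newtheorem{corollary}{Corollary}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\maketitle

\begin{abstract}
We construct large permutation codes by lengthening Reed--Solomon codes. Let $M(n,n-s)$ be the maximum number of permutations of $n$ symbols such that any two agree in at most $s$ positions. The classical bounds are $(s+1)!\le M(n,n-s)\le n^{s+1}$. We show that $\log M(n,n-s)$ has order $(s+1)\log n$, uniformly for all $0\le s<n$, and that it is asymptotic to $s\log n$ whenever $s/\sqrt n\to\infty$. For $s=1$ we improve the general lower bound from $n^{1.0797}$ to $n^{1.475-o(1)}$, and we obtain $n^{3/2-o(1)}$ for almost all $n$.
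\end{abstract}

\section{Introduction}
A permutation code of length $n$ is a set of permutations of $n$ symbols, written as words and compared in the Hamming metric. The problem of determining the maximum size $M(n,d)$ of such a code with minimum distance at least $d$ goes back to Frankl and Deza \cite{FD}. It gained further attention through powerline communication, see e.g.\ \cite{CCD,CKL}. Here we consider large distances and write $d=n-s$, i.e.\ two codewords may agree in at most $s$ positions.

For unrestricted codes of length $q$ over $\FF_q$ the corresponding maximum is $q^{s+1}$, attained by Reed--Solomon codes. For permutations we also have $M(n,n-s)\le n^{s+1}$, but the Gilbert--Varshamov argument yields only about $(s+1)!$ codewords; see \cite{KeKu} for a refinement. The bound $M(n,d)\ge n!/q^{d-2}$ for prime powers $q\ge n$, see \cite{MN}, is trivial if $s=o(n/\log n)$. Constructions from groups and permutation polynomials, see e.g.\ \cite{CCD}, cover special parameters. To our knowledge, even the order of magnitude of $\log M(n,n-s)$ was open, and no bound $n^{cs}$ with an absolute constant $c>0$ was known for all fixed $s$. We determine this order of magnitude for all $s$ and the asymptotic value for $s/\sqrt n\to\infty$, see Theorem~\ref{thm_general} and Corollary~\ref{cor_general}.

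The case $s=1$ is tied to finite geometry, since $M(n,n-1)=n(n-1)$ iff a projective plane of order $n$ exists. Moreover, $k$ mutually orthogonal Latin squares of order $n$ give $M(n,n-1)\ge kn$ \cite{CKL}, so that $M(n,n-1)\ge n^{1+1/14.8}$ for large $n$ by \cite{Beth}. The best published general bound that we know of is $n^{1.0797}$, due to Bereg and Dukes \cite{BD}. They discuss ways to raise the exponent and approach $5/4$ for lengths of a special form. If $n-1$ is a prime or the square of a prime power, then codes with order $n^{3/2}$ words are known \cite{BMS,BD}. We reach the exponent $3/2$ for almost all $n$ and $1.475$ for all $n$, see Theorem~\ref{thm_one} and Corollary~\ref{cor_one}.

Our starting point is a construction of additive codes by Krotov and Kurz \cite{KK}. They apply the subfield construction to a Reed--Solomon code and confine the leading coefficient to a subspace. The coordinate at infinity can then be replaced by two coordinates, each showing the leading coefficient and a part of the next one. So, a fraction of the dimension buys a length that the Reed--Solomon code does not have. This trade is useful for permutations because a permutation can be read in two ways: every position has a symbol and every symbol has a position. For $s=1$ we follow \cite{KK} closely, but split the coordinate at infinity into many coordinates, two for each new symbol. For general $s$ we use a code of length $2n$ over an alphabet of size less than $n/4$ and turn almost all of its words into permutations.

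We do not determine the exact exponent for small $s$. For $s=1$ it remains between $1.475$ and $2$, and for $s=O(\sqrt n)$ our bounds on $\log M(n,n-s)$ differ by a factor of up to $9+o(1)$.

The paper is organized in the following way. Section~\ref{sec_prelim} fixes the notation and states the results that we quote. Codes with at most one agreement are constructed in Section~\ref{sec_one}. An arbitrary number of agreements is the subject of Section~\ref{sec_general}, which can be read independently of Section~\ref{sec_one}.

\section{Preliminaries}
\label{sec_prelim}
By $\FF_q$ we denote the field of order $q$, and logarithms are natural. An \emph{agreement} of two words is a position in which they have the same symbol.

\begin{definition}
For $0\le s<n$ let $M(n,n-s)$ be the maximum number of permutations of an $n$-set with pairwise at most $s$ agreements. For $0\le s<N$ let $A_Q(N,N-s)$ be the maximum number of words of length $N$ over an alphabet of size $Q$ with pairwise at most $s$ agreements.
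\end{definition}

A codeword is determined by its first $s+1$ symbols. On the other hand, at most $\binom{n}{s+1}(n-s-1)!=n!/(s+1)!$ permutations have more than $s$ agreements with a given one, and the rows of a Latin square have no agreements at all. This gives the classical bounds, cf.\ \cite{FD},
\begin{equation}
\label{eq_classical}
\max\{n,(s+1)!\}\le M(n,n-s)\le n(n-1)\cdots(n-s)\le n^{s+1}.
\end{equation}

We will insert new symbols into a permutation by the operation that underlies the partition and extension method \cite{BMS,BMMS}.

\begin{definition}
Let $\pi$ be a permutation of a set $F$ and let $x_1,\dots,x_\delta\in F$ be distinct. The \emph{extension} of $\pi$ at $(x_1,\dots,x_\delta)$ is the permutation of $F\cup\{\infty_1,\dots,\infty_\delta\}$ that maps $x_i$ to $\infty_i$, maps $\infty_i$ to $\pi(x_i)$, and coincides with $\pi$ elsewhere.
\end{definition}

\begin{example}
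The permutation $x\mapsto 2x+1$ of $\FF_5$ is the word $(1,3,0,2,4)$. Its extension at $x_1=1$ is $(1,\infty_1,0,2,4,3)$.
\end{example}

Besides the prime number theorem, also for arithmetic progressions, we need the following facts on primes.

\begin{theorem}
\label{thm_primes}
Let $p(n)$ be the largest prime smaller than $n$.
\begin{itemize}
\item[\rm (i)] {\rm (\cite{BHP})} We have $n-p(n)=O(n^{0.525})$.
\item[\rm (ii)] {\rm (\cite{Sel})} We have $n-p(n)\le n^{1/3}$ for all $n$ outside a set of density zero.
\item[\rm (iii)] {\rm (\cite{Cra})} The Riemann hypothesis implies $n-p(n)=O(\sqrt n\log n)$.
\end{itemize}
\end{theorem}

Permutations of an $n$-set correspond to perfect matchings of the complete bipartite graph $K_{n,n}$, whose vertices are the $n$ positions and the $n$ symbols. Agreements correspond to common edges. A \emph{$2$-out digraph} on these $2n$ vertices has arcs from each vertex to exactly two vertices of the other side. There are $\binom n2^{2n}$ such digraphs. When speaking of their matchings we ignore the directions.

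\begin{theorem}[Walkup \cite{Wal}]
\label{thm_walkup}
The proportion $\varepsilon_n$ of $2$-out digraphs without a perfect matching tends to $0$ as $n\to\infty$.
\end{theorem}

\section{At most one agreement -- splitting the coordinate at infinity}
\label{sec_one}
The maps $x\mapsto ax+b$ with $a\ne0$ form an optimal permutation code of length $q$ and distance $q-1$. We call $a$ the slope. As words of the two-dimensional Reed--Solomon code these maps have one more coordinate, at infinity, which shows the slope. Two maps with the same slope agree only there. So each such pair has one agreement to spare, and we use these spare agreements to get from a prime to any length slightly above it.

\begin{theorem}
\label{thm_one}
There is a constant $c>0$ such that, for all $n\ge2$,
$$M(n,n-1)\ge c\,\frac{n^{1.475}}{\log^2 n}.$$
\end{theorem}

The proof is completed in Section~\ref{ss_lengths}. We first state what the new coordinates have to satisfy and how large the resulting codes can be.

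\subsection{Splittings and an upper bound}

\begin{definition}
\label{def_splitting}
Let $\Omega\subseteq\FF_q^*\times\FF_q$ and $\delta\ge1$. A \emph{$\delta$-splitting} of $\Omega$ consists of $2\delta$ sets $U_1,\dots,U_\delta,V_1,\dots,V_\delta\subseteq\FF_q$, any two of which intersect in $\{0\}$, and of maps $x_1,\dots,x_\delta\colon\Omega\to\FF_q$. Writing $y_i(a,b)=a\,x_i(a,b)+b$, we require for all $(a,b),(a',b')\in\Omega$ and all $i$ that
\begin{itemize}
\item[\rm (S1)] $x_1(a,b),\dots,x_\delta(a,b)$ are distinct;
\item[\rm (S2)] $x_i(a,b)=x_i(a',b')$ implies $a=a'$ and $b-b'\in V_i$;
\item[\rm (S3)] $y_i(a,b)=y_i(a',b')$ implies $a=a'$ and $b-b'\in U_i$.
\end{itemize}
\end{definition}

In words, each of the $2\delta$ functions $x_i$, $y_i$ determines the slope and a part of $b$, as the two new coordinates in \cite{KK} do. The additional difficulty is that $x_i$ and $y_i$ are coupled: the pair $(x_i,y_i)$ has to lie on the graph of the permutation.

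\begin{lemma}
\label{lemma_extension}
If $\Omega\subseteq\FF_q^*\times\FF_q$ has a $\delta$-splitting, then $M(q+\delta,q+\delta-1)\ge|\Omega|$.
\end{lemma}
\begin{proof}
For $(a,b)\in\Omega$ we extend $x\mapsto ax+b$ at $(x_1(a,b),\dots,x_\delta(a,b))$, which is possible by (S1). An agreement of the permutations belonging to distinct pairs $(a,b)$ and $(a',b')$ is of one of three kinds:
\begin{itemize}
\item[(i)] its position $x$ and its symbol lie in $\FF_q$, and $ax+b=a'x+b'$;
\item[(ii)] its symbol is $\infty_i$, and $x_i(a,b)=x_i(a',b')$;
\item[(iii)] its position is $\infty_i$, and $y_i(a,b)=y_i(a',b')$.
\end{itemize}
If $a\ne a'$, then (i) occurs at most once, while (S2) and (S3) exclude (ii) and (iii). If $a=a'$, then (i) does not occur. In this case $b-b'\ne0$ lies in at most one of the $2\delta$ sets, so that (ii) and (iii) together occur at most once.
\end{proof}

The following bound shows what can be expected from Lemma~\ref{lemma_extension}.

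\begin{proposition}
\label{prop_limit}
If $\Omega\subseteq\FF_q^*\times\FF_q$ has a $\delta$-splitting, then
$$|\Omega|\le\min\left\{q^{3/2},\ q+\frac{q(q-1)}{2\delta}\right\}.$$
\end{proposition}
\begin{proof}
Let $\Omega_a$ be the set of elements of slope $a$, and put $X_a=x_1(\Omega_a)$ and $Y_a=y_1(\Omega_a)$. Since $b=y_1-ax_1$, we have
$$|\Omega_a|\le\min\{q,|X_a||Y_a|\}\le\sqrt{q|X_a||Y_a|}\le\tfrac12\sqrt q\,(|X_a|+|Y_a|).$$
The sets $X_a$ are pairwise disjoint and so are the sets $Y_a$. Summing over $a$ gives the first bound.

Each of the $2\delta$ functions $x_i$, $y_i$ takes at most $q$ values, so that it identifies at least $|\Omega|(|\Omega|/q-1)$ ordered pairs of distinct elements. The two elements of such a pair have the same slope and are identified by no second function. Hence $2\delta(|\Omega|/q-1)\le q-1$.
\end{proof}

\subsection{Constructions}
If $q$ is a square, then the subfield construction gives a splitting directly. For $\delta=1$ the next result is known, with the slightly larger value $\ell^3+\ell^2$, see \cite[Section 4]{BD}.

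\begin{proposition}
\label{prop_square}
Let $\ell$ be a prime power and $1\le\delta\le(\ell+1)/2$. For $n=\ell^2+\delta$ we have $M(n,n-1)\ge(\ell-1)(\ell^2-1)$.
\end{proposition}
\begin{proof}
We consider $\FF_{\ell^2}$ as a plane over $\FF_\ell$ and choose $2\delta$ distinct one-dimensional subspaces $U_1,\dots,U_\delta,V_1,\dots,V_\delta$. Fix non-zero elements $\omega\in V_1$ and $\omega'\in U_1$. Put $\beta(a,b)=b+a^2\omega-a\omega'$ and
$$\Omega=\{(a,b)\in\FF_\ell^*\times\FF_{\ell^2} : \beta(a,b)\ne0\}.$$
For $(a,b)\in\Omega$ and each $i$ there are unique $u_i\in U_i$ and $v_i\in V_i$ with $\beta(a,b)=v_i-au_i$. We set $x_i(a,b)=a\omega+u_i$, so that $y_i(a,b)=a\omega'+v_i$.

If $x_i(a,b)=x_j(a,b)$ with $i\ne j$, then $u_i=u_j=0$ and $\beta(a,b)\in V_i\cap V_j=\{0\}$, which was excluded. Since $\omega\notin U_i$, the value $x_i(a,b)$ determines $a$ and $u_i$, and hence $b$ modulo $V_i$. Since $\omega'\notin V_i$, the value $y_i(a,b)$ determines $a$ and $v_i$, and hence $b$ modulo $U_i$. Thus (S1)--(S3) hold and Lemma~\ref{lemma_extension} applies.
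\end{proof}

Squares of prime powers are too sparse to reach all lengths, so we have to work in prime fields. There we replace subspaces by arithmetic progressions whose differences are distinct primes. Packing dilates of an interval by means of multipliers without small prime factors is an idea from \cite{RSW}. The cosets are replaced by random translates. The result matches Proposition~\ref{prop_limit} up to logarithmic factors.

\begin{theorem}
\label{thm_prime}
Let $p$ be a sufficiently large prime, $\delta\ge1$, and $n=p+\delta$. Then
$$M(n,n-1)\ge\min\left\{\frac{p^{3/2}}{400\log p},\ \frac{p^2}{2400\,\delta\log^2p}\right\}.$$
\end{theorem}
\begin{proof}
With $\Lambda=\min\{\sqrt p/2,\ p/(12\delta\log p)\}$ the claimed bound equals $p\Lambda/(200\log p)$. By \eqref{eq_classical} we may assume $\Lambda>200\log p$. Put
$$L=\lfloor\Lambda\rfloor,\qquad k=\left\lfloor\frac{L}{40\log p}\right\rfloor,\qquad T=\left\lceil\frac{4p\log p}{L^2}\right\rceil.$$
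Then $T\le5p\log p/L^2$, and we have
\begin{equation}
\label{eq_parameters}
k\ge\frac{\Lambda}{160\log p},\qquad 2kTL\le\frac p4,\qquad\delta\le\frac p4.
\end{equation}
By Lemma~\ref{lemma_extension} it suffices to find a $\delta$-splitting of $\Omega=\{1,\dots,k\}\times\FF_p$. We proceed in four steps.

Step 1. The number $z=p/(2L)$ satisfies $2L\le\sqrt p\le z<p$ and $z\ge6\delta\log p$. Since $p$ is large, the interval $(z/2,z]$ contains at least $z/(3\log z)\ge2\delta$ primes. We choose distinct primes $u_1,\dots,u_\delta,v_1,\dots,v_\delta$ in it and put, modulo $p$,
$$U_i=\{u_ij : |j|<L\},\qquad V_i=\{v_ij : |j|<L\}.$$
Let $w\ne w'$ be two of these primes and $wj\equiv w'j'\pmod p$ with $|j|,|j'|<L$. Both sides are smaller than $p/2$ in absolute value, so they are equal. Then $w$ divides $j'$, and $w>L$ gives $j'=0$. Hence any two of the $2\delta$ sets intersect in $\{0\}$.

Step 2. We define the maps $x_i$ one after the other. Assume that $x_1,\dots,x_{i-1}$ are fixed. For $1\le a\le k$ and $1\le t\le T$ we choose $\xi_{a,t},\eta_{a,t}\in\FF_p$ uniformly at random, all independently, and set
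$$X_{a,t}=\{\xi_{a,t}+a^{-1}u_ij : 0\le j<L\},\qquad Y_{a,t}=\{\eta_{a,t}+v_ij : 0\le j<L\}.$$
We call $x\in\FF_p$ a \emph{$t$-candidate} for $(a,b)\in\Omega$ if
\begin{itemize}
\item[(a)] $x\in X_{a,t}$ and $ax+b\in Y_{a,t}$;
\item[(b)] $x\notin X_{a',t'}$ and $ax+b\notin Y_{a',t'}$ for all $(a',t')\ne(a,t)$ with $t'\le t$;
\item[(c)] $x\notin\{x_1(a,b),\dots,x_{i-1}(a,b)\}$.
\end{itemize}

Step 3. Fix $(a,b)$ and $t$, and condition on all $\xi_{a',t'}$, $\eta_{a',t'}$ with $t'\le t$ and $(a',t')\ne(a,t)$. These values determine the $t'$-candidates for all $t'<t$. They also determine the set of elements satisfying (b) and (c), which has size at least $p-2kTL-\delta\ge p/2$ by \eqref{eq_parameters}.

Each $x$ satisfies (a) with conditional probability $(L/p)^2$. If both $x$ and $x'$ satisfy (a), then $a(x-x')\in U_i\cap V_i=\{0\}$, so these events are disjoint. Thus a $t$-candidate exists with conditional probability at least $L^2/(2p)$. The probability that $(a,b)$ has no $t$-candidate for any $t$ is therefore at most
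$$\left(1-\frac{L^2}{2p}\right)^T\le p^{-2}.$$
Since $|\Omega|=kp<p^2$, there is an outcome in which every $(a,b)\in\Omega$ has a candidate. We fix such an outcome and let $x_i(a,b)$ be one of the candidates.

Step 4. Condition (S1) follows from (c). Let $x=x_i(a,b)$ be a $t$-candidate for $(a,b)$ and $x'=x_i(a',b')$ be a $t'$-candidate for $(a',b')$, where w.l.o.g.\ $t'\le t$.

If $x=x'$, then $x\in X_{a',t'}$, and (b) forces $(a',t')=(a,t)$. So $ax+b$ and $ax+b'$ both lie in $Y_{a,t}$, which gives $b-b'\in V_i$. This is (S2).

If $ax+b=a'x'+b'$, then this element lies in $Y_{a',t'}$, and again (b) forces $(a',t')=(a,t)$. So $x,x'\in X_{a,t}$, which gives $b-b'=a(x'-x)\in U_i$. This is (S3).
\end{proof}

\subsection{Discussing the lengths}
\label{ss_lengths}

\begin{proof}[Proof of Theorem~\ref{thm_one}]
For large $n$ we apply Theorem~\ref{thm_prime} with $p=p(n)$. By Theorem~\ref{thm_primes}(i) we have $p\sim n$ and $\delta=O(n^{0.525})$. The finitely many remaining lengths only affect the value of $c$.
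\end{proof}

In the same way, parts (ii) and (iii) of Theorem~\ref{thm_primes} give the following.

\begin{corollary}
\label{cor_one}
There is a constant $c>0$ such that $M(n,n-1)\ge c\,n^{3/2}/\log n$ for all $n$ outside a set of density zero. Under the Riemann hypothesis there is a constant $c'>0$ such that $M(n,n-1)\ge c'n^{3/2}/\log^3n$ for all $n\ge2$.
\end{corollary}

More generally, a bound $O(n^\theta)$ for prime gaps with $\theta\ge1/2$ yields the exponent $2-\theta$. By Proposition~\ref{prop_limit}, splittings cannot give an exponent above $3/2$.

\section{At most $s$ agreements -- long codes and perfect matchings}
\label{sec_general}
For $s\ge2$ a typical polynomial of degree $s$ is far from being a permutation, so that modifying a few positions is not enough. We therefore assign a coordinate to every position and to every symbol.

\begin{theorem}
\label{thm_general}
There is an integer $n_0$ such that, for all $n\ge n_0$ and $0\le s<n$,
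$$M(n,n-s)\ge\left(\frac n5\right)^{\max\left\{\lfloor s/9\rfloor+1,\ s+1-2\sqrt n\right\}}.$$
\end{theorem}

Since $\lfloor s/9\rfloor+1\ge(s+1)/9$, comparison with \eqref{eq_classical} gives the following.

\begin{corollary}
\label{cor_general}
As $n\to\infty$ we have, uniformly for $0\le s<n$,
$$\left(\tfrac19-o(1)\right)(s+1)\log n\le\log M(n,n-s)\le(s+1)\log n.$$
If $s/\sqrt n\to\infty$, then $\log M(n,n-s)=(1+o(1))\,s\log n$.
\end{corollary}

So for $s=\lfloor n^\alpha\rfloor$ with $1/2<\alpha<1$ the upper bound in \eqref{eq_classical} has the correct exponent, whereas the lower bound $(s+1)!$ is only $n^{(\alpha+o(1))s}$. We prove Theorem~\ref{thm_general} in Section~\ref{ss_long}, after reducing it to a question on unrestricted codes.

\subsection{From words to permutations}
The coordinate at a vertex of $K_{n,n}$ will offer two edges at this vertex, and every edge will be offered by at most one value of one coordinate. If the offers are arranged at random, then each single codeword sees a nearly uniform $2$-out digraph, whatever the structure of the code is.

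\begin{lemma}
\label{lemma_transfer}
For all sufficiently large $n$, all $1\le Q\le0.24\,n$, and all $0\le s<n$ we have
$$M(n,n-s)\ge0.9\cdot A_Q(2n,2n-s).$$
\end{lemma}
\begin{proof}
Let $W$ be the vertex set of $K_{n,n}$ and let $C\subseteq\{1,\dots,Q\}^W$ be a code whose words have pairwise at most $s$ agreements.

Step 1. We orient the edges of $K_{n,n}$ independently and uniformly at random. Let $d_v=n/2+e_v$ be the outdegree of $v$, so that $\sum_ve_v=0$. Let $\mathcal E$ be the event that
$$|e_v|\le0.02\,n\ \text{ for all }v\in W\qquad\text{and}\qquad\sum_{v\in W}e_v^2\le n^2.$$
The first condition fails with probability $o(1)$ by Hoeffding's inequality. The second fails with probability at most $1/2$ by Markov's inequality, since the sum has expectation $n^2/2$. So $\Pr(\mathcal E)\ge1/3$ for large $n$.

We claim that $\mathcal E$ implies
\begin{equation}
\label{eq_product}
\prod_{v\in W}\binom{d_v}{2}\ge\exp(-36)\,2^{-4n}\binom n2^{2n}.
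\end{equation}
Indeed, with $w_v=4e_v/n-1/(n-1)$ we have
$$\frac{4\binom{d_v}2}{\binom n2}=\frac{(n+2e_v)(n+2e_v-2)}{n(n-1)}=1+w_v+\frac{4e_v^2}{n(n-1)}\ge1+w_v.$$
For large $n$ we have $|w_v|\le1/2$, and so $\log(1+w_v)\ge w_v-w_v^2$. Now \eqref{eq_product} follows from
$$\sum_vw_v=-\frac{2n}{n-1}\ge-3\qquad\text{and}\qquad\sum_vw_v^2\le\frac{32}{n^2}\sum_ve_v^2+\frac{4n}{(n-1)^2}\le33.$$

Step 2. We take a random orientation conditioned on $\mathcal E$, so that $d_v\ge2Q$ for all $v$. Independently for each vertex $v$ we then choose a uniformly random sequence $P_v(1),\dots,P_v(Q)$ of pairwise disjoint pairs of arcs leaving $v$. A word $c\in C$ defines the $2$-out digraph
$$D_c=\bigcup_{v\in W}P_v(c_v).$$

Step 3. Fix $c\in C$ and a $2$-out digraph $D$. An unconditioned orientation contains the $4n$ arcs of $D$ with probability $2^{-4n}$, or with probability $0$ if two of them are opposite. After conditioning on $\mathcal E$ this probability is at most $3\cdot2^{-4n}$. Given the orientation, the pairs $P_v(c_v)$ are independent, and each is uniform among the $\binom{d_v}2$ pairs of arcs leaving $v$. By \eqref{eq_product} we obtain
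$$\Pr(D_c=D)\le3\exp(36)\binom n2^{-2n}.$$
By Theorem~\ref{thm_walkup}, the probability that $D_c$ has no perfect matching is at most $3\exp(36)\,\varepsilon_n$, which is less than $0.1$ for large $n$. Hence there is an outcome in which at least $0.9\,|C|$ of the digraphs $D_c$ have a perfect matching. We fix such an outcome and choose a perfect matching $\pi_c$ in each of these digraphs.

Step 4. Let $c\ne c'$ and consider a common edge of $\pi_c$ and $\pi_{c'}$. Let $v$ be its tail in the fixed orientation. The edge lies in both $P_v(c_v)$ and $P_v(c'_v)$, so that $c_v=c'_v$. Different edges of a matching have different tails. Thus $\pi_c$ and $\pi_{c'}$ have at most $s$ common edges, and they are distinct because $s<n$.
\end{proof}

\subsection{Long codes}
\label{ss_long}
The codes in Lemma~\ref{lemma_transfer} are more than eight times as long as a Reed--Solomon code over the same alphabet. Additive codes of fractional dimension, obtained from a larger field by the subfield construction, already give the correct order of $\log M(n,n-s)$.

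\begin{example}
\label{ex_additive}
Let $n$ be large, $2n\le2^m<4n$, and $0\le32t<n$. We consider $\FF_{2^m}$ as a vector space over $\FF_2$ and fix a subspace $Z$ of dimension $5$. We evaluate the polynomials of degree at most $t$ without constant term at $2n$ points of $\FF_{2^m}$ and reduce each value modulo $Z$. The alphabet has size $2^{m-5}<n/8$. The difference of two such polynomials is not constant, so that it takes a value in $Z$ at most $32t$ times. Lemma~\ref{lemma_transfer} gives $M(n,n-32t)\ge0.9\,(2n)^t$.
\end{example}

For the exponents in Theorem~\ref{thm_general} we replace almost every coordinate of a Reed--Solomon code by nine coordinates. Doing this one coordinate at a time, as in \cite{KK}, would cost a fixed part of a dimension each time. Doing it for all coordinates at once, by means of a covering curve, costs only the genus. The resulting codes are well-known algebraic geometry codes on a quotient of the Hermitian curve, see e.g.\ \cite{Sti}. We include a direct proof of the parameters.

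\begin{lemma}
\label{lemma_curve}
Let $\ell\equiv-1\pmod9$ be a prime, $Q=\ell^2$, and $0\le s<N\le9(Q-\ell)$. Then $A_Q(N,N-s)\ge Q^\kappa$, where
$$\kappa=\max\{\lfloor s/9\rfloor+1,\ s+1-4(\ell-1)\}.$$
\end{lemma}
\begin{proof}
Let $\mathcal P=\{(x,y)\in\FF_Q^2 : x^9=y^\ell+y\ne0\}$. The trace $y^\ell+y$ lies in $\FF_\ell^*$ for exactly $Q-\ell$ values of $y$. Every element of $\FF_\ell^*$ is an $(\ell+1)$-th power in $\FF_Q$, and hence a ninth power. Since $\FF_Q$ contains nine ninth roots of unity, we have $|\mathcal P|=9(Q-\ell)$.

We give the monomial $X^iY^j$ the weight $\ell i+9j$. Let $\mathcal L$ be the $\FF_Q$-span of the monomials with $0\le i\le8$ and weight at most $s$. Their weights are distinct and are exactly the elements up to $s$ of the semigroup generated by $9$ and $\ell$. This semigroup contains the multiples of $9$ and, by Sylvester's formula, misses $4(\ell-1)$ non-negative integers. So $\dim\mathcal L\ge\kappa$. We claim the following:
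\begin{itemize}
\item[(*)] \emph{Every non-zero $f\in\mathcal L$ vanishes in at most $s$ points of $\mathcal P$.}
\end{itemize}
Given (*), evaluating $\mathcal L$ in any $N$ points of $\mathcal P$ yields the required code.

The polynomial $f$ has a unique monomial of largest weight $w\le s$. The product $\prod_{\zeta^9=1}f(\zeta X,Y)$ is invariant under multiplying $X$ by a ninth root of unity, so it has the form $g(X^9,Y)$. It has a unique monomial of largest weight $9w$. Substituting $Y^\ell+Y$ for $X^9$ turns a monomial $X^{9i}Y^j$, of weight $9(\ell i+j)$, into a polynomial of degree $\ell i+j$. Hence $h(Y)=g(Y^\ell+Y,Y)$ is a non-zero polynomial of degree $w$.

Let $(x_0,y_0)\in\mathcal P$. Since $9x_0^8\ne0$, Hensel's lemma gives a power series $\chi\in\FF_Q[[Y-y_0]]$ with constant term $x_0$ and $\chi^9=Y^\ell+Y$. Then $h=\prod_\zeta f(\zeta\chi,Y)$. If $f$ vanishes in $r$ of the nine points $(\zeta x_0,y_0)$, then $r$ of these factors have constant term zero, so that $(Y-y_0)^r$ divides $h$. Summing over $y_0$ shows that $f$ has at most $w$ zeros in $\mathcal P$, which proves (*).
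\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_general}]
For large $n$, the prime number theorem for arithmetic progressions gives a prime $\ell\equiv-1\pmod9$ such that $Q=\ell^2$ satisfies $0.23\,n\le Q\le0.24\,n$. Then $4(\ell-1)\le2\sqrt n$ and, for large $n$, also $9(Q-\ell)\ge2n$. Lemma~\ref{lemma_transfer} and Lemma~\ref{lemma_curve} with $N=2n$ yield
$$M(n,n-s)\ge0.9\,Q^\kappa\ge(0.9\,Q)^\kappa\ge(n/5)^\kappa,$$
where we used $\kappa\ge1$. Finally, $\kappa\ge\max\{\lfloor s/9\rfloor+1,\ s+1-2\sqrt n\}$, and none of the conditions on $n$ depends on $s$.
\end{proof}

\begin{remark}
A permutation code is in particular a code over an alphabet of size $n$. For large $n$ and $Q=\lfloor0.24\,n\rfloor$ we therefore have
$$0.9\cdot A_Q(2n,2n-s)\le M(n,n-s)\le A_n(n,n-s).$$
So the constant $1/9$ in Corollary~\ref{cor_general} would improve with better codes for $s=O(\sqrt Q)$ whose length is about $9Q$. These codes need not be linear or additive.
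\end{remark}

\end{document}
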